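# The space of amidakuji-like paths is a manifold: a short proof of Watanabe's propagator theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watanabe showed that the space of amidakuji-like paths in a surface bundle $M$ over the circle represents Lescop's equivariant propagator. We give a short, self-contained proof. The closure of this space is a single 4-manifold that deformation retracts onto its boundary $M$. The retraction orients it and reduces the boundary formula to the Lefschetz fixed point theorem.

## 1. Introduction

### Setting

Let $\kappa:M\to S^1$ be the mapping torus of an orientation-preserving diffeomorphism $\varphi$ of a closed connected oriented surface $\Sigma$. Give $M$ a Riemannian metric. Let $\widetilde M$ be the infinite cyclic cover, $\tau:\widetilde M\to\mathbb R$ a lift of $-\kappa$, and $t$ the deck transformation with $\tau\circ t=\tau+1$.

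Let $f:M\to\mathbb R$ be Morse on each fibre, with oriented negative eigenbundles of the Hessians. Let $\xi$ be its fibrewise gradient and put $X=-\xi$. We use the same letters for the lifts to $\widetilde M$.

The fibrewise critical points form a link $\Gamma\subset M$. Its preimage $\widetilde\Gamma$ is a finite union of *critical lines* $p=\{p(\tau)\}_{\tau\in\mathbb R}$. Let $\mathcal A_p$ and $\mathcal D_p$ be the sets of points whose $X$-orbits tend to $p$ in forward and backward time respectively. A *1/1-intersection* is a nonconstant orbit joining two lines of index 1. We keep Watanabe's genericity assumptions [W, §§1.5–1.6 and proof of Lemma 4.10]:

> **(G)** Each $\mathcal D_p$ is transverse to each $\mathcal A_q$. The 1/1-intersections in $M$ are finite in number and lie in distinct fibres.

After adding a constant to $\tau$, no 1/1-intersection lies at an integer level.

An *amidakuji-like path* (AL-path) is a nonconstant finite concatenation, up to reparametrization, of closures of pieces of $X$-orbits and of segments of critical lines along which $\tau$ increases. Write $x,y$ for its endpoints and put $\mathrm{ev}=[x,y]\in\widetilde M\times_{\mathbb Z}\widetilde M$.

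Put $\Delta_k=\{[x,t^kx]\}$ and $\widetilde\Delta=\bigcup_k\Delta_k$. Let $\overline C_2$ be the spherical blow-up of $\widetilde M\times_{\mathbb Z}\widetilde M$ along $\widetilde\Delta$. Its boundary is $\bigsqcup_k t^kST(M)$, where $ST(M)$ is the unit tangent bundle. For an oriented closed curve $Z$ in $M$, let $ST(Z)\cong S^2\times Z$ be the pullback of this bundle.

We use the conventions of [W]. Boundaries are oriented by inward normal first. A chain is a finite linear combination of smooth maps from compact oriented manifolds with corners, up to subdivision and reparametrization. A locally finite sum of chains is a *$\mathbb Q(t)$-chain* if it equals a finite sum $\sum r_j(t)\sigma_j$, where the $\sigma_j$ are chains and the $r_j$ are rational functions expanded at $t=0$.

Finally, let $s_{\hat\xi}$ be the unit vector field in the direction $-(\xi+\operatorname{grad}\kappa)$. Let $K$ be a knot with $\int_Kd\tau=1$. Put $\zeta_\varphi=\exp\sum_{k\ge1}L(\varphi^k)t^k/k$, where $L$ is the Lefschetz number.

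**Theorem A** (Watanabe [W, Theorem 1.5]).

1. *The space of AL-paths modulo $\mathbb Z$ has a natural closure $W$ that is a countable union of smooth compact manifolds with corners with disjoint codimension 0 strata.*
2. *Suppose $\kappa$ induces an isomorphism $H_1(M)/\mathrm{Torsion}\cong H_1(S^1)$. Then $\mathrm{ev}$ lifts to a map from the blow-up of $W$ along $\mathrm{ev}^{-1}(\widetilde\Delta)$ to $\overline C_2$. This map represents a 4-dimensional $\mathbb Q(t)$-chain $Q$ with*
$$[\partial Q]=[s_{\hat\xi}(M)]+\frac{t\zeta_\varphi'}{\zeta_\varphi}[ST(K)]\quad\text{in }H_3(\partial\overline C_2)\otimes_{\mathbb Q[t^{\pm1}]}\mathbb Q(t).$$
*Thus $Q$ is an equivariant propagator.*

### Previous work

Lescop [L] proved that equivariant propagators exist. The only earlier proof of the explicit Theorem A that I know is Watanabe's; the sequel [W2] quotes it.

That proof cuts the Cerf graphic into cells and builds a moduli space for each route through the cells, using results of [W1]. It glues these spaces by edge relations and seven vertex relations. It then coorients the strata, checks that their faces cancel, and identifies the zeta function by analysing handle slides.

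### What is new

We prove the following stronger structural statement directly and deduce Theorem A.

**Theorem B.** *$W$ is a connected orientable topological 4-manifold. Its boundary is the space $M$ of constant paths, onto which it deformation retracts. The map $\mathrm{ev}$ is proper. Off the link $\Gamma\subset\partial W$, the manifold $W$ is smooth, and $\mathrm{ev}$ is smooth and transverse to every $\Delta_k$ with $k\ge1$.*

Two observations drive the proof.

* One real coordinate describes missing a critical line, breaking on it, and sliding along it. The strata therefore form one manifold, and there is no cancellation of faces to check.
* Paths can be shortened continuously. This gives the orientation, the multiplicativity of the signs needed for rationality, and the zeta function.

No Cerf graphic, coorientation calculus or handle slide is needed, and the metric need not be Euclidean near $\Gamma$. We use no result of [W] or [W1]. The inputs are the stable manifold theorem with parameters, the contraction principle, basic differential topology and the Lefschetz fixed point theorem.

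Several ideas are borrowed:

* Lemma 1 is Shilnikov's boundary value problem [S, D]; we include a proof.
* Parametrizing paths by a monotone function is as in [CJS], and cutting at transversals is as in [BuH, We].
* The exponential gluing profile comes from [HWZ].
* The transfer matrix is used as in [P, W].

Manifold structures on the related spaces of flow lines with cascades between critical points appear in [F, BaH].

## 2. The space of paths

By a *path* we mean an AL-path or a constant path. A *visit* of a path is a component of its intersection with $\widetilde\Gamma$. A *slide* is a visit of positive length, measured by $\tau$.

No nonconstant orbit ends at a maximum or starts at a minimum. So the indices of successive visits never increase, and successive visits of equal index are joined by a 1/1-intersection.

Choose $c>\max_\Gamma|df/d\tau|$. Then $g=c\tau-f$ increases strictly along every AL-path. Parametrize each path on $[0,1]$ so that $g$ is affine along it. Let $\mathcal P\subset C^0([0,1],\widetilde M)$ be the resulting space, and put $W=\mathcal P/\mathbb Z$. Then:

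> $(*)$ $\gamma_n\to\gamma$ if and only if the endpoints converge and $\gamma_n$ eventually lies in every neighbourhood of the image of $\gamma$.

Indeed, under these conditions, if $s_n\to s$ then any limit point of $\gamma_n(s_n)$ lies on $\gamma$ and has the same $g$-value as $\gamma(s)$. So it equals $\gamma(s)$.

By $(*)$, the topology is independent of $c$, and both concatenation and cutting at a level of $g$ are continuous.

### Paths near a critical line

Near a line $p$ of index $i$, choose coordinates $(\tau,u,v)\in\mathbb R\times\mathbb R^i\times\mathbb R^{2-i}$, lifted from $M$, with $(u,v)$ orthonormal along $p$. By the stable manifold theorem we can arrange that locally $\mathcal D_p=\{v=0\}$ and $\mathcal A_p=\{u=0\}$. The flow is then
$$\dot\tau=0,\qquad \dot u=(A_\tau+F)u,\qquad \dot v=-(B_\tau+G)v.$$
Here $A_\tau,B_\tau\ge2\lambda>0$ are symmetric matrices, and $F,G$ are smooth matrix functions vanishing on $p$.

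Take $\delta<1$ small, and let $O_p=\{|u|,|v|<\delta\}$ be disjoint *tubes*. An orbit segment $[0,T]\to\{|u|,|v|\le2\delta\}$ satisfies
$$|u(s)|\le e^{-\lambda(T-s)}|u(T)|,\qquad |v(s)|\le e^{-\lambda s}|v(0)|.\tag{1}$$

**Lemma 1.** *If $\delta$ is small, then for all $T\ge0$, all $\tau$ and all $|a|,|b|<\delta$, exactly one orbit segment $[0,T]\to O_p$ at level $\tau$ has $u(T)=a$ and $v(0)=b$. The functions $U=u(0)$ and $V=v(T)$ of $(T,\tau,a,b)$ are smooth. They and all their derivatives are $O(e^{-\lambda T})$.*

In the Euclidean model $\dot u=u$, $\dot v=-v$, this is just $U=e^{-T}a$, $V=e^{-T}b$.

*Proof.* The problem is the fixed point equation
$$u(s)=e^{(s-T)A_\tau}a-\int_s^Te^{(s-r)A_\tau}Fu\,dr,\qquad v(s)=e^{-sB_\tau}b-\int_0^se^{(r-s)B_\tau}Gv\,dr.$$
Use the norm $\sup_s\max(e^{\lambda(T-s)}|u(s)|,\,e^{\lambda s}|v(s)|)$. On the ball of radius $2\delta$, the integral terms have norm $O(\delta^2)$ and Lipschitz constant $O(\delta)$, uniformly in $T$. So the ball contains a unique fixed point. By (1), this solution lies in $O_p$, and every solution in $O_p$ lies in the ball. Rescaling $s$ to $[0,1]$ and applying the implicit function theorem gives smoothness.

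For $s\ge0$, the kernels $e^{-sA_\tau},e^{-sB_\tau}$ and all their $\tau$-derivatives are $O(e^{-3\lambda s/2})$. Hence each derivative of the contraction in $(\tau,a,b,u,v)$ is bounded uniformly in $T$. The same then holds for each derivative of its fixed point in $(\tau,a,b)$. Evaluating at the ends gives the estimate for these derivatives.

Prolonging the orbit at its end leaves $U$ unchanged, and prolonging it at its start leaves $V$ unchanged. Therefore
$$\partial_TU=-\partial_aU\cdot X_u(\tau,a,V),\qquad \partial_TV=\partial_bV\cdot X_v(\tau,U,b),$$
where $X_u,X_v$ are the components of $X$. Induction on the number of $T$-derivatives finishes the proof. ∎

Now introduce one parameter $\rho\in[-1,\infty)$, and put
$$T(\rho)=\begin{cases}e^{-1/\rho}-e&\rho<0,\\ \infty&\rho\ge0,\end{cases}\qquad\quad \ell(\rho)=\begin{cases}0&\rho\le0,\\ \rho e^{-1/\rho}&\rho>0.\end{cases}$$
For $\rho<0$, let $\gamma(\rho,\tau,a,b)$ be the orbit segment of Lemma 1. For $\rho\ge0$, let it be the path that flows from $(\tau,0,b)$ to $p(\tau)$, follows $p$ to $p(\tau+\ell)$, and flows to $(\tau+\ell,a,0)$. Setting $U=V=0$ for $\rho\ge0$, the endpoints are always
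$$x=(\tau,U,b),\qquad y=(\tau+\ell,a,V).\tag{2}$$

**Lemma 2.**

(a) *This is a continuous proper parametrization of all paths in $O_p$. It is injective, except that $a=b=0$, $\rho\le0$ always gives the constant path $p(\tau)$.*

(b) *The endpoints are smooth functions of $(\rho,\tau,a,b)$.*

(c) *Prolonging a path at either end along the flow, by a time $h$ of either sign, is smooth in $(h,\rho,\tau,a,b)$ wherever it is defined.*

*Proof.* (a) A path that misses $p$ is an orbit segment. By (1), a path that meets $p$ arrives in $\{u=0\}$, leaves in $\{v=0\}$, and cannot return. So the parametrization is onto. The endpoints determine $\tau,a,b,\ell$, and a nonconstant path determines $T$. This gives properness and the injectivity statement.

Continuity needs checking only as $\rho\uparrow0$. By (1), the orbit is within $O(e^{-\lambda R})$ of $p(\tau)$ except during its first and last $R$ units of time. For fixed $R$, those two portions converge by continuity of the flow. Now apply $(*)$.

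(b) As $\rho\uparrow0$, every derivative of $T(\rho)$ is $O(T^2)$. By Lemma 1, all derivatives of $U$ and $V$ in the new coordinates tend to zero. The function $\ell$ is smooth too.

(c) Prolonging at the end replaces $a$ by the $u$-coordinate of the time-$h$ image of $y$. It replaces $T$ by $T+h$, and hence $\rho$ by
$$\frac{\rho}{1-\rho\log(1+h\,\vartheta(\rho))},$$
where $\vartheta(\rho)=e^{1/\rho}$ for $\rho<0$ and $\vartheta(\rho)=0$ otherwise. Both expressions are smooth. The other end is symmetric. ∎

**Lemma 3.** *For a compact interval $J$, the paths in $\tau^{-1}(J)$ form a compact set.*

*Proof.* Outside the open tubes of radius $\delta/4$, a path is an orbit, and $dg(X)=|X|^2$ is bounded away from zero. So there is $\epsilon>0$ such that a path along which $g$ increases by at most $\epsilon$ either lies in a closed tube of radius $\delta/2$ or avoids the open tubes of radius $\delta/4$.

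Within $\tau^{-1}(J)$, both kinds form compact sets: the first by Lemma 2, the second because their durations are bounded. Since $g$ is bounded on $\tau^{-1}(J)$, every path there is a concatenation of a fixed number of such paths. ∎

It follows that $\mathrm{ev}$ is proper on $W$, and that $\mathcal P$ is closed in $C^0([0,1],\widetilde M)$. Every constant path is a limit of AL-paths. So **$\mathcal P$ is the closure of the space of AL-paths.**

## 3. The manifold structure

Let $\mathcal P^*$ be $\mathcal P$ minus the constant paths at critical points. Call a path in $\mathcal P^*$ *elementary* if it lies in a tube or misses $\widetilde\Gamma$. Paths of the first kind have the coordinates of Lemma 2. Paths of the second kind have the coordinates (duration, starting point).

These coordinates are compatible by Lemma 1. So the elementary paths form an open set $E\subset\mathcal P^*$ that is a smooth 4-manifold, with the constant paths as boundary.

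**Proposition 4.** *This structure extends to make $\mathcal P^*$ a smooth 4-manifold with boundary $\widetilde M\setminus\widetilde\Gamma$. The endpoint maps and the action of $t$ are smooth.*

*Proof.* Any AL-path can be cut at noncritical points, on levels $g=s_1<\dots<s_{m-1}$, into nonconstant elementary pieces. The surfaces $L_i=\{g=s_i\}\setminus\widetilde\Gamma$ are transverse to $X$. Cutting identifies a neighbourhood of the path with
$$\{(\eta_1,\dots,\eta_m)\in(\operatorname{int}E)^m:\ y(\eta_i)=x(\eta_{i+1})\in L_i\text{ for }1\le i<m\}.\tag{3}$$
These are $4(m-1)$ equations in $4m$ unknowns. We show that they are independent.

A linear relation among their differentials consists of covectors $\alpha_i,\alpha_i'$ at the cut points, agreeing on $TL_i$, such that
$$y^*\alpha_i=x^*\alpha'_{i-1}\ \text{ on }T_{\eta_i}E\quad(1\le i\le m),\qquad \alpha_0'=\alpha_m=0.$$
Prolonging the pieces gives $\alpha_i(X)=\alpha_i'(X)=0$, so $\alpha_i=\alpha_i'$. If $\eta_i$ misses $\widetilde\Gamma$, the relation says that the flow carries $\alpha_{i-1}$ to $\alpha_i$. If $\eta_i$ visits $p$, varying $\tau,a,b$ in (2) gives a number $\nu$, attached to that visit, with
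$$\alpha_{i-1}|_{T\mathcal A_p}=\nu\,d\tau,\qquad \alpha_i|_{T\mathcal D_p}=\nu\,d\tau.$$
For a slide, varying $\rho$ gives $\nu=0$. Also $\nu=0$ for the first and last visits, since the covectors vanish before the first and after the last.

Consider successive visits to $p$ and $q$, with numbers $\nu$ and $\nu'$. Along the orbit joining them, the covector equals $\nu\,d\tau$ on $T\mathcal D_p$ and $\nu'd\tau$ on $T\mathcal A_q$. Unless the orbit is a 1/1-intersection, one of $\mathcal D_p,\mathcal A_q$ is open, and so $\nu=\nu'$.

From any visit that is not a slide, follow the path in each direction until reaching a slide or the first or last visit. Both walks stay in one fibre, so by (G) one of them contains no 1/1-intersection. Hence every $\nu$ is zero. Since $T\mathcal D_p+T\mathcal A_q=T\widetilde M$, every $\alpha_i$ is zero. Thus (3) is a smooth 4-manifold.

Any two systems of cuts have a common refinement, so for compatibility it suffices to add one cut. This splits an elementary piece in two, and one of the two parts misses $\widetilde\Gamma$. The duration of that part is locally a smooth function of its outer endpoint. So cutting and rejoining are prolongations by smoothly varying times, and are smooth by Lemma 2(c). ∎

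It remains to treat the constant paths on a line $p$. They have the closed neighbourhood
$$N_p=\{|a|^2+|b|^2+\ell^2\le\delta^2/4\}.$$
Equality defines a smooth hypersurface $\mathbb R\times D$, transverse to $\partial\mathcal P^*$. Here $D$ is a closed disc: the cylinder $-1\le\rho\le0$ capped by the hemisphere $\rho\ge0$.

Scaling $(a,b,\ell)$ by $r\in[0,1]$, with $\tau$ and $T$ fixed, gives a proper surjection
$$[0,1]\times\mathbb R\times D\longrightarrow N_p.\tag{4}$$
It collapses each $\{0\}\times\{\tau\}\times D$ to $p(\tau)$ and is otherwise injective. Thus $N_p$ is the product of $\mathbb R$ with the cone on $D$. We identify this cone with a closed half-ball, whose flat face consists of the constant paths. Then (4) is the blow-up of $N_p$ along $p$.

So $W$ is a topological 4-manifold with boundary $M$. It is the union, along a common face, of two smooth manifolds with corners: $N\cong\Gamma\times(\text{half-ball})$, and the closure $W'$ of its complement. Cut $W'$ at regular values $1<l_1<l_2<\cdots\to\infty$ of the proper function $\tau(y)-\tau(x)$. **This proves Theorem A(1).**

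The shortening $\gamma\mapsto\gamma|_{[0,s]}$ is a deformation retraction of $W$ onto $\partial W=M$. So $W$ is connected, and every loop in $W$ is homotopic into a collar of the orientable manifold $M$. Hence **$W$ is orientable**. Orient it so that $\partial W=M$. On short flow lines this is the orientation $dT\wedge o(M)$ used in [W].

## 4. The blow-up

We have $\mathrm{ev}^{-1}(\widetilde\Delta)=\partial W\sqcup\bigsqcup_{k\ge1}Z_k$, where $Z_k=\mathrm{ev}^{-1}(\Delta_k)$. The next lemma completes the proof of Theorem B.

**Lemma 5.** *For $k\ge1$, the map $\mathrm{ev}$ is transverse to $\Delta_k$. Hence $Z_k$ is a closed 1-manifold in the interior of $W'$.*

*Proof.* Let $\gamma$ run from $x$ to $y=t^kx$. The index cannot increase along the periodic path $\cdots\gamma\cdot t^k\gamma\cdots$, so it is constant. By (G), every visit of this periodic path has positive length.

Let the first and last visits of $\gamma$ lie on $p$ and $t^kq$, so that $x\in\mathcal A_p\cap\mathcal D_q$. By (2), we can move $x$ in $\mathcal A_p$ and $t^{-k}y$ in $\mathcal D_q$ independently. Each can move in all fibre directions, and also in the $\tau$-direction if the corresponding visit of $\gamma$ is a slide.

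If $x$ is not critical, both visits are slides, and these motions span $T_x\mathcal A_p+T_x\mathcal D_q=T_x\widetilde M$. If $x$ is critical, at least one visit is a slide, and the motions include $\partial_u,\partial_v,\partial_\tau$. ∎

The strata of $\mathrm{ev}^{-1}(\widetilde\Delta)$ are thus the curves $\Gamma$ and $Z_k$, and the boundary hypersurface $\partial W\setminus\Gamma$. Blowing up a boundary hypersurface changes nothing. So the blow-up $\widehat W$ is obtained by blowing up $\Gamma$ in $N$ and the $Z_k$ in $W'$.

To lift $\mathrm{ev}$ smoothly to $\overline C_2$ on each of these two parts, we need the length and direction of the normal coordinate $t^{-k}y-x$ to extend smoothly.

* Near $Z_k$, this follows from transversality.
* Near $\partial W\setminus\Gamma$, we have $y-x=Tw$ with $w$ smooth, and $w=X(x)\neq0$ at $T=0$.
* On the domain of (4), the map $y-x$ is smooth and vanishes on the faces $r=0$ and $\rho=-1$. These faces have defining functions $r$ and $1-e^{-\lambda T}$. Hence $y-x=r(1-e^{-\lambda T})w$ with $w$ smooth. By (1) and (2), $|w|\ge\delta/2$.

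Let $Q$ be the resulting proper map $\widehat W\to\overline C_2$, regarded as a locally finite chain. It sends $\partial\widehat W$ into $\partial\overline C_2$.

## 5. Rationality

Let $\mathcal H_p$ be the space of paths that end with a slide at $p(0)$. Let $\mathcal T_p$ be the space of paths that begin with a slide at $p(0)$.

For lines $p,q$ of equal index, a *rigid path* from $p$ to $q$ is a path $\mu$ from $p(0)$ to $t^n(q(0))$. Its length is $|\mu|=n\ge0$. Its horizontal pieces are 1/1-intersections, so there are finitely many rigid paths of each length. Cutting at integer levels writes $\mu$ uniquely as a concatenation of translates of rigid paths of length one.

**Lemma 6.** *The spaces $\mathcal H_p,\mathcal T_p$ are smooth manifolds, and each map*
$$\iota_\mu:\mathcal H_p\times\mathcal T_q\to\mathcal P^*,\qquad(\eta,\eta')\mapsto\eta\cdot\mu\cdot t^{|\mu|}\eta',$$
*is a smooth open embedding. For suitable orientations, $\iota_\mu$ has a constant sign $\varepsilon(\mu)$, and $\varepsilon$ is multiplicative under concatenation.*

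*Proof.* An elementary path containing a slide has coordinates $(\tau,b)$ and $(\tau+\ell,a)$. By (2), its start depends only on the first pair and its end only on the second. So the regular system (3) splits, at the slides through $p(0)$ and $t^{|\mu|}(q(0))$, into three independent regular systems. The outer two give charts of $\mathcal H_p$ and $\mathcal T_q$. The middle one, which may be empty, has $\mu$ as an isolated solution. This proves the first assertion.

Both $\mathcal H_p$ and $\mathcal T_p$ are connected, since every element can be shortened to a segment of $p$. The map $\iota_p$ given by the constant rigid path embeds their product as an open subset of an oriented manifold. So both are orientable. Orient them so that $\iota_p$ is positive.

Define $R_\mu:\mathcal H_p\to\mathcal H_q$ by $R_\mu(\eta)=t^{-|\mu|}(\eta\cdot\mu)$. Then $\iota_\mu=t^{|\mu|}\circ\iota_q\circ(R_\mu\times\mathrm{id})$. Thus $\varepsilon(\mu)$ is the sign of $R_\mu$, which is constant by connectedness. Concatenating rigid paths composes the maps $R_\mu$, so the signs multiply. ∎

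Let $\Theta_{pq}$ be the sum of $\varepsilon(\mu)$ over the rigid paths of length one from $p$ to $q$. By Lemma 6,
$$\sum_{\mu:p\to q,\ |\mu|\ge1}\varepsilon(\mu)\,t^{|\mu|}=\big(t\Theta(1-t\Theta)^{-1}\big)_{pq}\in\mathbb Q(t).\tag{5}$$

We now cut $Q$ into blocks. Put $\tau_0=\tau(x)$. For $j=1,2,3$, let $\tau_j-\tau_{j-1}$ be the total length of the slides of index $3-j$. Since indices never increase, these slides fill the levels from $\tau_{j-1}$ to $\tau_j$, and $\tau_3=\tau(y)$. Each difference $\tau_j-\tau_{j-1}$ is locally a sum of functions $\ell$. So the $\tau_j$ are smooth on both parts of the blow-up of $\mathcal P$.

By Sard's theorem and Lemma 3, for generic $\theta\in(0,1)^4$ and every $n\in\mathbb Z^4$, the inequalities
$$n_j+\theta_j\le\tau_j\le n_j+\theta_j+1\qquad(j=0,1,2,3)$$
cut out a compact manifold with corners in each part. Call the resulting chain $Q_n$. Then $Q=\sum_{n_0=0}Q_n$.

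Call $j\in\{1,2,3\}$ *long* if $n_j-n_{j-1}\ge3$. In that case $\tau_{j-1}<n_{j-1}+2<n_j<\tau_j$ on $Q_n$. So between the levels $n_{j-1}+2$ and $n_j$, each path follows a translate of a rigid path $\mu_j:p_j\to q_j$ of positive length. By Lemma 6, $\mu_j$ is locally constant. Split $Q_n$ into *blocks* according to the $\mu_j$.

The *type* of a block records $(p_j,q_j)$ for each long $j$, and $n_j-n_{j-1}\in\{-1,0,1,2\}$ for every other $j$. There are finitely many types. The blocks of one type are indexed by all choices of the $\mu_j$.

By Lemma 6, replacing $\mu_j$ by $\mu_j'$ is a diffeomorphism of sign $\varepsilon(\mu_j)\varepsilon(\mu_j')$. Writing $d=|\mu_j'|-|\mu_j|$, it adds $d$ to $\tau_j,\dots,\tau_3$ and multiplies $\mathrm{ev}$ by $t^d$. It therefore lifts to the blow-up and maps block onto block.

So the blocks of one type are $\prod_{j\text{ long}}\varepsilon(\mu_j)t^{|\mu_j|}$ times one fixed chain. By (5), their sum is a rational function times that chain. **Hence $Q$ is a $\mathbb Q(t)$-chain.**

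## 6. The boundary

Since $\widehat W$ is an oriented manifold, $\partial Q=\sum_{k\ge0}t^kY_k$, where $t^kY_k$ is the part of $\partial\widehat W$ over $\Delta_k$. Each $Y_k$ is a map from a closed oriented 3-manifold to $ST(M)$.

**The term $k=0$.** Every path has $\tau(y)\ge\tau(x)$, so $Y_0$ lies in the hemisphere bundle $\{d\tau\ge0\}$. This disc bundle deformation retracts onto its section $s_{\hat\xi}(M)$. The projection $Y_0\to M$ is the identity over $M\setminus\Gamma$, so it has degree one. Therefore
$$[Y_0]=[s_{\hat\xi}(M)].$$

**The terms $k\ge1$.** Orient $Z_k$ by putting the normal coordinate $t^{-k}y-x$ first, and map it to $M$ by $x$. In polar coordinates around $Z_k$, the orientation of $W$ is $dr\wedge o(S^2)\wedge o(Z_k)$. Hence $Y_k=ST(Z_k)$.

Let $\omega$ be a Thom form of $\Delta_k$, supported close to it. Then
$$\int_{Z_k}d\tau=\int_W\mathrm{ev}^*\big(\omega\wedge d\tau(x)\big).\tag{6}$$
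This number depends only on the class $\mathrm{ev}_*[W]$ in locally finite homology relative to $\Delta_0$. We compute it by deforming $\mathrm{ev}$ to the endpoint map of the suspension flow.

Write $\widetilde M=\mathbb R\times\Sigma$, oriented by $d\tau\wedge o(\Sigma)$, with $t^{-1}(\tau,z)=(\tau-1,\varphi(z))$. The opposite convention replaces $\varphi$ by $\varphi^{-1}$, which has the same Lefschetz numbers because $\varphi$ acts symplectically on $H_1(\Sigma)$. Define
$$\Psi:W\to[0,\infty)\times M,\qquad \Psi(\gamma)=(\tau(y)-\tau(x),\,[x]),$$
$$\mathrm{ev}_0:[0,\infty)\times M\to\widetilde M\times_{\mathbb Z}\widetilde M,\qquad \mathrm{ev}_0(l,[\tau,z])=[(\tau,z),(\tau+l,z)].$$
The map $\Psi$ is proper and is the identity on the boundary, so it has degree one. The maps
$$\gamma\longmapsto\big[x,\ \big(\tau(y),\,z(\gamma(s))\big)\big],\qquad 0\le s\le1,$$
form a homotopy from $\mathrm{ev}_0\circ\Psi$ to $\mathrm{ev}$. It is stationary on $\partial W$. It is proper because it preserves $\tau(y)-\tau(x)$. So we may compute (6) with $\mathrm{ev}_0$.

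The domain of $\mathrm{ev}_0$ is oriented by $dl\wedge d\tau\wedge o(\Sigma)=(dl\wedge o(\Sigma))\wedge d\tau$. The normal coordinate to $\Delta_k$ is locally $(l-k,\ \varphi^k(z)-z)$. On each slice $\tau=\text{const}$, the integral of $\mathrm{ev}_0^*\omega$ is therefore the intersection number of the graph of $\varphi^k$ with the diagonal. A nondegenerate fixed point counts as $\operatorname{sign}\det(d\varphi^k-1)$, which is its index since $\dim\Sigma=2$. The Lefschetz theorem gives
$$\int_{Z_k}d\tau=L(\varphi^k).$$

By the hypothesis on $H_1(M)$, it follows that $[Z_k]=L(\varphi^k)[K]$ over $\mathbb Q$. Hence
$$[\partial Q]=[s_{\hat\xi}(M)]+\sum_{k\ge1}L(\varphi^k)t^k\,[ST(K)]=[s_{\hat\xi}(M)]+\frac{t\zeta'_\varphi}{\zeta_\varphi}[ST(K)].$$

**Comparison with Lescop's boundary condition.** Trivialize $TM$, and let $s_0$ be a constant section of $ST(M)=S^2\times M$. Put $\chi=\chi(\Sigma)$. The map $s_{\hat\xi}|_\Sigma:\Sigma\to S^2$ pulls $TS^2$ back to $T\Sigma$, so it has degree $\chi/2$. Thus $[s_{\hat\xi}(M)]=[s_0(M)]+\frac\chi2[ST(K)]$.

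The symmetrized Alexander polynomial $P$ of $M$ is a constant multiple of $t^{\chi/2-1}(1-t)^2\zeta_\varphi$. So our formula reads
$$[\partial Q]=[s_0(M)]+\Big(\frac{1+t}{1-t}+\frac{tP'}{P}\Big)[ST(K)].$$
This is the condition defining an equivariant propagator in [W, §1.4]. **Theorem A is proved.** ∎
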